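\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}
\newcommand{\topr}{\stackrel{p}{\longrightarrow}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\title{\bf An Elementary Proof of the Limit Theorems for Online Monitoring of Object-valued Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Kutta and Shao recently proposed a self-normalized detector for distributional changes in object-valued time series and showed that its null limit is pivotal. We give a short, self-contained proof that covers closed- and open-end monitoring at once. A fourth-moment bound, obtained by a doubling argument, replaces the random projection direction by a fixed one and reduces the whole monitoring period to finitely many time points. Only a finite-dimensional central limit theorem remains, and it follows from the same bound. No functional central limit theorem is invoked. The argument also gives consistency and the limits at the $n^{-1/2}$ and $n^{-1/4}$ detection boundaries, and it allows a larger class of open-end weights.
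\end{abstract}

\section{Introduction}

Observations such as networks or probability distributions are often accessible only through their pairwise distances. When they arrive one at a time, one would like to raise an alarm once their law departs from that of a stable training sample, while controlling the probability of a false alarm. This is the monitoring problem of \citet{chu1996} in a metric space. Building on the retrospective test of \citet{zzs}, \citet{zks}, henceforth ZKS, address it by mapping the observations into a Hilbert space, projecting the CUSUM process on the running mean, and self-normalizing. Their main result is that the null limit depends only on a real standard Brownian motion, both for a finite horizon (their Theorem~2) and for an infinite one (their Theorem~5). Their Theorems~3 and~6 describe the power.

Although the limit is one-dimensional, the known route to it is infinite-dimensional. ZKS base the closed-end theory on the Hilbert-space functional central limit theorem (FCLT) of \citet{bw}. That general theorem rests in turn on a Rosenthal inequality for vector-valued mixing fields \citep{zhang1998}, the maximal inequality of \citet{moricz}, a multivariate FCLT in the manner of \citet{deo}, and an approximation by finite-dimensional projections \citep{cw}. For the open end, ZKS add a second argument, consisting of a mixing maximal inequality and a converging-together step. Their detailed proofs are in a supplement that is not part of the arXiv version, so our comparison is with the route described in their main text. We know of no other proof. Other open-end procedures have been justified through Gaussian couplings \citep{gkd,kk} or H\"olderian invariance principles \citep{bht}.

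Our starting point is that the Hilbert-valued partial sums never need to converge. It is enough to bound their size, and for bounded features the required bound is elementary. The resulting proof has three features. First, convergence in distribution is used only in Euclidean spaces. The Hilbert-space FCLT and the four results behind it are not needed, nor are tightness, the Skorokhod topology or covariance operators. Second, a single approximation handles both horizons, and a single expansion handles all the alternatives. Third, no theorem about mixing sequences is quoted. Besides routine facts such as Slutsky's lemma, we use Doob's inequality, L\'evy's continuity theorem, and the fact that convergence in distribution in $\R^N$ is uniform over test functions with a common bound and a common Lipschitz constant \citep[Theorem~11.3.3]{dudley}.

The individual devices are classical. The variance bound by random signs is due to \citet{bradley}, doubling arguments for moments of $\rho$-mixing sums appear in \citet{ibragimov}, blocking goes back to \citet{bernstein}, and the reduction to finitely many time points is the method of \citet{ek}. Cutting off the remote future is also part of the argument of ZKS. The statements of our two lemmas are known as well; see \citet{ibragimov} and \citet[Lemma~1]{bw}, and see \citet{shao1995} and \citet{up} for general maximal inequalities. Our contribution is the short route through these ideas. In particular, we run the doubling argument on the maximum itself, so that neither a Rosenthal inequality nor a separate passage from sums to maxima is required.

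Section~\ref{sec_closed} states the two lemmas and the closed-end results, Section~\ref{sec_open} turns to the open end, and Section~\ref{sec_conc} concludes. All proofs are in the Appendix.

Throughout, $\bH$ is a separable real Hilbert space with inner product $\li\cdot,\cdot\ri$ and norm $\|\cdot\|$, and $B$ is a real standard Brownian motion on $[0,\infty)$. We write $[x]_+=\max\{x,0\}$ and, for $T\in(1,\infty]$, $\Delta_T=\{(\tau,r)\in\R^2:1\le r\le\tau\le T\}$. The constant $C$ may change at each appearance, but never depends on $n$, $m$ or $L$.

\section{Closed-End Monitoring: Setting and Theory}\label{sec_closed}

We state the probabilistic input first, then recall the detector, and finally give its limits.

\subsection{Preliminary Results}

For a sequence $\{e_t\}_{t\in\Z}$, let $\rho(m)$ be the smallest constant such that
\begin{equation}\label{eq_rho}
|\cov(U,V)|\le\rho(m)\sqrt{\var(U)\var(V)}
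\end{equation}
whenever $U$ and $V$ are real square-integrable functions of $\{e_t\}_{t\in I}$ and $\{e_t\}_{t\in J}$, respectively, for sets $I,J\subset\Z$ at distance at least $m$. The sets may interlace. As in ZKS, the sequence is called $\rho$-mixing if $\rho(m)\to0$. This property is inherited by any sequence obtained by applying a measurable map to each term.

\begin{lemma}\label{lem_max}
Let $\{e_t\}$ be a bounded, centered, strictly stationary and $\rho$-mixing sequence in $\bH$, and let $S_j=e_1+\dots+e_j$. Then $\E\max_{j\le m}\|S_j\|^4\le Cm^2$ for all $m\ge1$.
\end{lemma}

\begin{lemma}\label{lem_clt}
Suppose in addition that $\bH=\R$ and $\E S_m^2/m\to1$. Then, for rational $r_1,\dots,r_N\ge0$,
\[
\big(n^{-1/2}S_{\lfloor nr_i\rfloor}\big)_{i\le N}\tod\big(B(r_i)\big)_{i\le N}.
\]
\end{lemma}

\subsection{Problem Setup and Monitoring Statistic}

Let $X_1,X_2,\dots$ take values in a separable metric space $(\mathcal X,d)$ of negative type, and let the first $n$ observations be the training sample. ZKS map each $X_t$ to a feature $\wt Y_t\in\bH$ such that $\li\wt Y_i,\wt Y_j\ri=f(d(X_i,X_j))$, where $f$ is the Laplace transform of a finite measure. All we use from this construction is that the features are bounded, since $\|\wt Y_t\|^2=f(0)$.

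With $U_k=\wt Y_1+\dots+\wt Y_k$, the projected CUSUM and the self-normalizer are
\begin{equation}\label{eq_stat}
T_{k,n}(s)=\Big\li\frac{U_k}{k},\frac1{\sqrt n}\Big(U_s-\frac skU_k\Big)\Big\ri,
\qquad
W_n=\frac1n\sum_{t=1}^nT_{n,n}(t)^2 .
\end{equation}
The second formula is the normalizer $n^{-4}\sum_{t\le n}\li U_n,U_t-\frac tnU_n\ri^2$ of ZKS, rewritten so that one estimate will serve for both numerator and denominator. For a finite horizon $T>1$, the statistic is
\[
G_n=\max_{n<s<k\le nT}\frac{|T_{k,n}(s)|}{\sqrt{W_n}} .
\]
Its value on $\{W_n=0\}$ is immaterial, because the proof shows that this event has vanishing probability.

The data are generated from a pre-change feature sequence $\{\wt Y^{(1)}_t\}$ with mean $\mu$ and a second feature sequence $\{\wt Y_t^A\}$ with mean $\mu+\Delta_\mu$. Under $H_0$, $\wt Y_t=\wt Y_t^{(1)}$ for all $t$, and the second sequence plays no role. For the alternatives, suppose $\Delta_\mu\ne0$, fix $\alpha\ge0$ and $r_0\in(1,T)$, and put $k^*=\lfloor nr_0\rfloor$. Then
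\[
H_{1,n}:\qquad
\wt Y_t=\begin{cases}
\wt Y_t^{(1)},&t\le k^*,\\
(1-\delta_{n,t})\wt Y_t^{(1)}+\delta_{n,t}\wt Y_t^A,&t>k^*,
\end{cases}
\]
where the $\delta_{n,t}$ are i.i.d.\ Bernoulli$(n^{-\alpha})$ and independent of the pair of sequences. The choice $\alpha=0$ gives a fixed alternative.

\subsection{Limits under the Null and Alternative}

\begin{assumption}\label{ass_mix}
The sequence $\{(\wt Y_t^{(1)},\wt Y_t^A)\}_{t\in\Z}$ is strictly stationary and $\rho$-mixing, and for some $\sigma\in(0,\infty)$,
\[
\frac1m\var\Big(\sum_{t=1}^m\li\mu,\wt Y_t^{(1)}\ri\Big)\to\sigma^2 .
\]
\end{assumption}

\begin{remark}\label{rem_mix}
Assumption~1 of ZKS implies this one with $\sigma^2=\li Q\mu,\mu\ri$, where $Q$ is their long-run covariance operator. Indeed, $\li Q\mu,\mu\ri$ is by definition the sum of the autocovariances of $\li\mu,\wt Y_t^{(1)}\ri$, and the normalized variances above are the Ces\`aro means of that series. ZKS also impose a rate of strong mixing. We need it only insofar as it makes the series converge; \citet{bw} make a similar observation about their FCLT.
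\end{remark}

For a bounded continuous function $\eta$ on $\Delta_T$, let
\[
\mathcal G(\eta)=\frac{\sup_{(\tau,r)\in\Delta_T}|B(r)-\frac r\tau B(\tau)+\eta(\tau,r)|}{\Psi(B)},
\qquad
\Psi(B)^2=\int_0^1\{B(u)-uB(1)\}^2du .
\]

\begin{theorem}[ZKS, Theorem 2]\label{th_null}
If Assumption~\ref{ass_mix} and $H_0$ hold, then $G_n\tod\mathcal G(0)$.
\end{theorem}

To describe the power, put $\theta=\li\mu,\Delta_\mu\ri$ and
\begin{gather*}
a(\tau)=\frac{[\tau-r_0]_+}{\tau},\qquad \psi(\tau,r)=[r-r_0]_+-ra(\tau),\\
\eta_{1/2}=\frac{\theta}{\sigma}\,\psi,\qquad
\eta_{1/4}=\frac{\|\Delta_\mu\|^2}{\sigma}\,a\psi .
\end{gather*}
These functions are continuous and bounded even when $T=\infty$. Indeed, $0\le a\le1$, and $\psi(\tau,r)=\frac r\tau\min\{\tau,r_0\}-\min\{r,r_0\}$ lies in $[-r_0,r_0]$.

\begin{theorem}[ZKS, Theorem 3]\label{th_power}
Let Assumption~\ref{ass_mix} and $H_{1,n}$ hold. Set $\alpha_*=1/2$ if $\theta\neq0$ and $\alpha_*=1/4$ if $\theta=0$.
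\begin{enumerate}
\item[(a)] If $0\le\alpha<\alpha_*$, then $G_n\topr\infty$.
\item[(b)] If $\alpha=\alpha_*$, then $G_n\tod\mathcal G(\eta_{\alpha_*})$.
\item[(c)] If $\alpha>\alpha_*$, then $G_n\tod\mathcal G(0)$.
\end{enumerate}
\end{theorem}

Both theorems are special cases of Theorem~\ref{th_open} below.

\section{Open-End Monitoring}\label{sec_open}

We now allow any horizon $T\in(1,\infty]$ and discount late monitoring times by a weight $g$. Define
\[
G_{n,g}=\sup_{n<s<k\le nT}\frac{|T_{k,n}(s)|}{g(k/n)\sqrt{W_n}},
\qquad
\mathcal G_g(\eta)=\sup_{(\tau,r)\in\Delta_T}\frac{|B(r)-\frac r\tau B(\tau)+\eta(\tau,r)|}{g(\tau)\Psi(B)} .
\]

\begin{assumption}\label{ass_g}
The weight $g$ is positive, continuous and nondecreasing on $[1,\infty)$, and $\sum_{\ell\ge0}4^\ell/g(2^\ell)^4<\infty$.
\end{assumption}

\begin{remark}\label{rem_g}
In place of this summability condition, ZKS require
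\[
\frac{\sqrt{R\log\log R}}{g(R)}\to0
\quad\text{and}\quad
\sum_{\ell\ge0}\frac{2^\ell R}{g(2^\ell R)^2}\to0
\qquad(R\to\infty).
\]
Taking $R$ to be a large power of two in the second condition shows that the numbers $2^\ell/g(2^\ell)^2$ are summable. Hence so are their squares, and Assumption~\ref{ass_g} holds. The converse fails: $g(\tau)=\sqrt{\tau(1+\log\tau)}$ satisfies Assumption~\ref{ass_g}, while the series of ZKS diverges for every $R$.
\end{remark}

\begin{theorem}\label{th_open}
Let $T\in(1,\infty]$ and let $g$ satisfy Assumption~\ref{ass_g}. Then Theorems~\ref{th_null} and~\ref{th_power} hold with $G_{n,g}$ and $\mathcal G_g$ in place of $G_n$ and $\mathcal G$.
\end{theorem}

By Remarks~\ref{rem_mix} and~\ref{rem_g}, the case $T=\infty$ contains Theorems~5 and~6 of ZKS. For finite $T$, the weight $g(\tau)=\max\{1,\tau/T\}$ satisfies Assumption~\ref{ass_g} and equals one on $[1,T]$, which gives Theorems~\ref{th_null} and~\ref{th_power}. It therefore suffices to prove Theorem~\ref{th_open}. Its null part is proved in Appendix~\ref{app_null} and its power part in Appendix~\ref{app_power}.

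\section{Conclusion}\label{sec_conc}

The null limits and local power of the ZKS detector, over finite and infinite horizons, follow from one moment bound and a finite-dimensional central limit theorem. Two properties of the construction make this possible. The features are bounded, so a short gap can be cut into any partial sum at negligible cost. The projection direction concentrates around the fixed vector $\mu$, so only one coordinate of the noise survives in the limit. We have not revisited the power-enhanced statistic of ZKS or their formula for simulating open-end critical values.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem_max}}

Let $\|e_t\|\le b$, and fix $p$ with $\rho(p)\le1/88$.

\paragraph{Second moment.}
Let $I$ be a finite subset of a residue class modulo $p$. Split $I$ into two parts, and let $A$ and $A'$ be the sums of the $e_t$ over these parts. Applying \eqref{eq_rho} to each coordinate in an orthonormal basis gives $2|\E\li A,A'\ri|\le\rho(p)(\E\|A\|^2+\E\|A'\|^2)$. Hence
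\[
\E\Big\|\sum_{t\in I}e_t\Big\|^2=\E\|A+A'\|^2\le2\,\E\|A-A'\|^2=2\,\E\Big\|\sum_{t\in I}\pm e_t\Big\|^2 .
\]
Averaging over all choices of signs removes the cross terms on the right and leaves at most $2b^2|I|$. Since $S_m$ consists of $p$ such sums, $\E\|S_m\|^2\le Cm$.

\paragraph{Doubling.}
Let $M_m=\max_{j\le m}\|S_j\|$ and $v_m=(\E M_m^4)^{1/4}$. Put
\[
x=\|S_m\|,\qquad y=\max_{j\le m}\|S_{m+p+j}-S_{m+p}\| .
\]
Then $x\le M_m$, the variable $y$ has the same law as $M_m$, and
\begin{equation}\label{eq_split}
M_{2m}\le\max\{M_m,x+y\}+pb .
\end{equation}
The inequality $4x^3y\le\frac12x^4+8x^2y^2$ and its mirror image give $(x+y)^4\le\frac32(x^4+y^4)+22x^2y^2$. Therefore
\[
\max\{M_m,x+y\}^4\le\tfrac32(M_m^4+y^4)+22x^2y^2 .
\]
The indices entering $x$ and $y$ are more than $p$ apart. So \eqref{eq_rho}, applied to $x^2$ and $y^2$, and the second-moment bound give $\E x^2y^2\le Cmv_m^2+v_m^4/88$. It follows that
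\[
\E\max\{M_m,x+y\}^4\le\tfrac{13}4v_m^4+Cmv_m^2\le\tfrac72v_m^4+Cm^2 .
\]
By \eqref{eq_split} and Minkowski's inequality,
\[
\frac{v_{2m}}{\sqrt{2m}}\le\Big(\frac78\Big)^{1/4}\frac{v_m}{\sqrt m}+C .
\]
Thus $v_m/\sqrt m$ is bounded along the powers of two. Since $v_m$ is nondecreasing, it is bounded for all $m$. \qed

\subsection{Proof of Lemma~\ref{lem_clt}}

Write $z_n(r)=n^{-1/2}S_{\lfloor nr\rfloor}$. Fix real $\lambda_1,\dots,\lambda_N$ and an integer $R\ge\max_ir_i$, and let $L$ be any common denominator of the $r_i$. Then
\[
\Lambda_n:=\sum_{i=1}^N\lambda_iz_n(r_i)=\sum_{j=1}^{RL}h_j\zeta_j,
\qquad
\zeta_j=z_n\Big(\frac jL\Big)-z_n\Big(\frac{j-1}L\Big),
\]
where $h_j=\sum_{i:\,r_i\ge j/L}\lambda_i$ is bounded uniformly in $j$ and $L$. Likewise, $\Lambda:=\sum_i\lambda_iB(r_i)$ is centered normal with variance $\sum_jh_j^2/L$.

Keep $L$ fixed and let $n\to\infty$. Deleting the first $q=\lfloor n^{1/4}\rfloor$ summands of each $\zeta_j$ changes it by $O(n^{-1/4})$ and leaves blocks that are at least $q$ apart. By \eqref{eq_rho}, applied to real and imaginary parts, splitting one such block off the characteristic function costs at most $4\rho(q)$. Hence
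\[
\E e^{\mathrm i\Lambda_n}=\prod_{j=1}^{RL}\E e^{\mathrm ih_j\zeta_j}+o(1).
\]
We have $\E\zeta_j=0$ and $\E\zeta_j^2\to1/L$, and Lemma~\ref{lem_max} gives $\limsup_n\E|\zeta_j|^3\le CL^{-3/2}$. By Taylor's formula, the $j$th factor differs from $e^{-h_j^2/(2L)}$ by at most $CL^{-3/2}+o(1)$. All factors have modulus at most one, so
\[
\limsup_{n\to\infty}\big|\E e^{\mathrm i\Lambda_n}-\E e^{\mathrm i\Lambda}\big|\le CL^{-1/2}.
\]
The left side does not depend on $L$, which can be arbitrarily large. L\'evy's continuity theorem completes the proof. \qed

\subsection{Proof of Theorem~\ref{th_open} under the Null}\label{app_null}

Extend $g$ to $[0,1]$ by the value $g(1)$. For a real or $\bH$-valued path $x$ on $[0,\infty)$, write
\[
\|x\|_g=\sup_{r\ge0}\frac{\|x(r)\|}{g(r)},\qquad x^\circ(\tau,r)=x(r)-\frac r\tau x(\tau).
\]
Let $\|x\|_*$ be the same norm for the weight $\max\{1,r\}$, which also satisfies Assumption~\ref{ass_g}. Since $g$ is nondecreasing,
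\begin{equation}\label{eq_lip}
\|x^\circ(\tau,r)\|\le2g(\tau)\|x\|_g\qquad(0\le r\le\tau,\ \tau\ge1).
\end{equation}
Define
\[
Z_n(r)=\frac1{\sqrt n}\sum_{t=1}^{\lfloor nr\rfloor}(\wt Y_t^{(1)}-\mu),\qquad z_n(r)=\frac{\li\mu,Z_n(r)\ri}{\sigma}.
\]
Let $\gamma_L=\sum_{\ell\ge L}4^\ell/g(2^\ell)^4$, which tends to zero as $L\to\infty$. If a process $X$ satisfies $\E\sup_{r\le h}\|X(r)\|^4\le Kh^2$ for all $h\ge1$, then summing over the intervals $[0,2],[2,4],[4,8],\dots$ gives
\begin{equation}\label{eq_dyadic}
\E\|X\|_g^4\le4K\gamma_0,\qquad
\E\sup_{r\ge2^L}\frac{\|X(r)\|^4}{g(r)^4}\le4K\gamma_L .
\end{equation}
This applies to $Z_n$ and $z_n$, uniformly in $n$, by Lemma~\ref{lem_max}. It applies to $B$ by Doob's inequality.

\paragraph{Step 1: reduction to one coordinate.}
Let $k\ge n$, $1\le s\le k$ and $(\tau,r)=(k/n,s/n)$. Under $H_0$, \eqref{eq_stat} reads
\[
T_{k,n}(s)=\Big\li\mu+\frac{Z_n(\tau)}{\tau\sqrt n},\,Z_n^\circ(\tau,r)\Big\ri .
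\]
By \eqref{eq_lip} and \eqref{eq_dyadic}, simultaneously for all such $k$ and $s$,
\begin{equation}\label{eq_lin}
\frac{|T_{k,n}(s)-\sigma z_n^\circ(\tau,r)|}{g(\tau)}\le\frac{2\|Z_n\|_*\|Z_n\|_g}{\sqrt n}=O_p(n^{-1/2}).
\end{equation}
Let $\Delta_{T,n}=\{(k/n,s/n):n<s<k\le nT\}$. For a real path $x$ and a bounded continuous $\eta$, put
\[
\Phi_n(x,\eta)=\sup_{(\tau,r)\in\Delta_{T,n}}\frac{|x^\circ(\tau,r)+\eta(\tau,r)|}{g(\tau)},
\qquad
\Psi_n(x)=\Big\{\frac1n\sum_{t=1}^nx^\circ(1,t/n)^2\Big\}^{1/2},
\]
and let $\Phi(x,\eta)$ be the corresponding supremum over $\Delta_T$. Using \eqref{eq_lin} with $k>n$ for the numerator and with $k=n$ for the denominator, we obtain
\begin{equation}\label{eq_ratio}
G_{n,g}=\frac{\Phi_n(z_n,0)+o_p(1)}{\Psi_n(z_n)+o_p(1)} .
\end{equation}

\paragraph{Step 2: reduction to finitely many time points.}
We show that, for every bounded continuous $\eta$,
\begin{equation}\label{eq_pair}
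\big(\Phi_n(z_n,\eta),\Psi_n(z_n)\big)\tod\big(\Phi(B,\eta),\Psi(B)\big)\quad\text{in }\R^2 .
\end{equation}
The limit is finite by \eqref{eq_lip} and \eqref{eq_dyadic}. Fix a bounded Lipschitz function $F$ on $\R^2$, and set $F_n(x)=F(\Phi_n(x,\eta),\Psi_n(x))$. By \eqref{eq_lip},
\[
|F_n(x)-F_n(x')|\le C\|x-x'\|_g .
\]

Cut $[0,2^L)$ into $8^L$ half-open cells of length $4^{-L}$. Let $\pi x$ be the step function that equals, on each cell, the value of $x$ at its left endpoint, and that vanishes on $[2^L,\infty)$. Lemma~\ref{lem_max} on each cell and \eqref{eq_dyadic} beyond $2^L$ give
\[
\E\|z_n-\pi z_n\|_g^4\le C\,8^L(4^{-L}+n^{-1})^2+C\gamma_L .
\]
In the same way, Doob's inequality gives $\E\|B-\pi B\|_g^4\le C(2^{-L}+\gamma_L)$.

For fixed $L$, $F_n(\pi x)$ is a function of the values of $x$ at $8^L$ rational times, with a bound and a Lipschitz constant that do not depend on $n$. So Lemma~\ref{lem_clt} yields $\E F_n(\pi z_n)-\E F_n(\pi B)\to0$. Altogether,
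\[
\limsup_{n\to\infty}|\E F_n(z_n)-\E F_n(B)|\le C(2^{-L}+\gamma_L)^{1/4},
\]
and letting $L\to\infty$ shows that the left side is zero.

Finally, $\Delta_{T,n}\subset\Delta_T$, and every point of $\Delta_T$ is a limit of points of $\Delta_{T,n}$ as $n\to\infty$. By continuity, $\Phi_n(B,\eta)\to\Phi(B,\eta)$ and $\Psi_n(B)\to\Psi(B)$ almost surely. Hence $\E F_n(B)\to\E F(\Phi(B,\eta),\Psi(B))$, which proves \eqref{eq_pair}.

A Brownian bridge is almost surely not identically zero, so $\Psi(B)>0$. Now \eqref{eq_ratio} and \eqref{eq_pair} give $G_{n,g}\tod\Phi(B,0)/\Psi(B)=\mathcal G_g(0)$. \qed

\subsection{Proof of Theorem~\ref{th_open} under the Alternative}\label{app_power}

We keep the notation of Appendix~\ref{app_null}. The training sample is unchanged, so $\sqrt{W_n}/\sigma=\Psi_n(z_n)+o_p(1)$ as before, and only the numerator in Step~1 needs to be recomputed. Put $c_n=n^{-\alpha}$ and $D_t=\wt Y_t^A-\wt Y_t^{(1)}$.

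\paragraph{The additional noise.}
For $j=\lfloor nr\rfloor$, define $V_n(r)$ by
\begin{align*}
\sqrt n\,V_n(r)={}&\sum_{k^*<t\le j}(\delta_{n,t}-c_n)D_t+c_n\sum_{k^*<t\le j}(D_t-\Delta_\mu)\\
&+c_n\big([j-k^*]_+-[j-nr_0]_+\big)\Delta_\mu .
\end{align*}
For each of the three terms, the maximum of its norm over $j\le m$ has fourth moment at most $Cc_nm^2$. For the third this holds because its norm is at most $c_n\|\Delta_\mu\|$, and for the second it follows from Lemma~\ref{lem_max}. For the first, condition on $\{D_t\}$. Its summands $\xi_t$ are then independent and centered, with second and fourth moments at most $Cc_n$. Expanding the fourth power of a sum of at most $m$ of them gives
\[
\E\Big\|\sum_t\xi_t\Big\|^4\le\sum_t\E\|\xi_t\|^4+3\Big(\sum_t\E\|\xi_t\|^2\Big)^2\le Cc_nm^2,
\]
and Doob's inequality bounds the maximum. By \eqref{eq_dyadic}, $\|V_n\|_g$ and $\|V_n\|_*$ are $O_p(c_n^{1/4})$. In particular, both norms of $\wt Z_n=Z_n+V_n$ are $O_p(1)$.

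\paragraph{The expansion.}
When $nr$ is an integer, $U_{nr}=nr\mu+nc_n[r-r_0]_+\Delta_\mu+\sqrt n\,\wt Z_n(r)$. Hence, at $(\tau,r)=(k/n,s/n)$,
\begin{align*}
T_{k,n}(s)
&=\Big\li\mu+c_na\Delta_\mu+\frac{\wt Z_n(\tau)}{\tau\sqrt n},\ \sqrt n\,c_n\psi\Delta_\mu+\wt Z_n^\circ\Big\ri\\
&=\sigma(z_n^\circ+\kappa_n)+\li\mu,V_n^\circ\ri+c_na\li\Delta_\mu,\wt Z_n^\circ\ri
+\Big\li\frac{\wt Z_n(\tau)}{\tau},\ c_n\psi\Delta_\mu+\frac{\wt Z_n^\circ}{\sqrt n}\Big\ri,
\end{align*}
where
\[
\kappa_n=n^{1/2-\alpha}\eta_{1/2}+n^{1/2-2\alpha}\eta_{1/4}.
\]
After division by $g(\tau)$, the last three terms are uniformly $O_p(c_n^{1/4}+n^{-1/2})$, by \eqref{eq_lip} and the boundedness of $a$ and $\psi$. Thus
\begin{equation}\label{eq_alt}
G_{n,g}=\frac{\Phi_n(z_n,\kappa_n)+O_p(n^{-\alpha/4}+n^{-1/2})}{\Psi_n(z_n)+o_p(1)} .
\end{equation}

\paragraph{Parts (b) and (c).}
If $\theta=0$, then $\eta_{1/2}=0$. So, whatever the value of $\theta$, $\kappa_n$ converges uniformly to $\eta_{\alpha_*}$ when $\alpha=\alpha_*$ and to $0$ when $\alpha>\alpha_*$. Replacing $\kappa_n$ by its limit changes $\Phi_n$ by $o(1)$. The claims follow from \eqref{eq_alt} and \eqref{eq_pair}.

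\paragraph{Part (a).}
If $\alpha<\alpha_*$, then $\kappa_n=n^\beta(\eta+o(1))$ uniformly, with $\beta>0$ and
\[
(\beta,\eta)=\begin{cases}
(1/2,\ \eta_{1/2}+\eta_{1/4}),&\alpha=0,\\
(1/2-\alpha,\ \eta_{1/2}),&\alpha>0,\ \theta\ne0,\\
(1/2-2\alpha,\ \eta_{1/4}),&\alpha>0,\ \theta=0 .
\end{cases}
\]
In no case does $\eta$ vanish identically on $\Delta_T$. Indeed, for $r_0<\tau<T$ we have $\psi(\tau,r_0)=-r_0a(\tau)\neq0$, and, as ZKS observe, $\theta+a(\tau)\|\Delta_\mu\|^2$ is zero for at most one such $\tau$. Hence $\Phi(0,\eta)>0$, and
\[
\Phi_n(z_n,\kappa_n)\ge n^\beta\{\Phi(0,\eta)+o(1)\}-2\|z_n\|_g\topr\infty .
\]
The error term and the denominator in \eqref{eq_alt} are $O_p(1)$, so $G_{n,g}\topr\infty$. \qed

\end{document}
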